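\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathrm{F}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cc}{\circledcirc}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\Li}{\mathcal{L}_\infty}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\title{The twisting procedure by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

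\begin{abstract}
We give a short proof of the theorem of Dotsenko, Shadrin, and Vallette which integrates complete pre-Lie algebras and identifies the twisting procedure with a gauge action. It rests on one conjugation formula for derivations. Applied to $d/dt$, this formula shows that the circle product is a Taylor series; applied to the differential, it gives the gauge action. We use no rooted trees, no enveloping algebra, and no identity between braces, not even their symmetry. The larger gauge group of an operadic convolution algebra is obtained from the same statement by a change of filtration.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A connection on a trivial vector bundle can be viewed either as a matrix of $1$-forms $\omega$ or as the operator $d+\omega$. For the operator, the Maurer--Cartan equation says that its square vanishes, and a gauge transformation is a conjugation. Both notions were carried over to differential graded Lie algebras, where they govern deformation problems \cite{GM88}. Maurer--Cartan elements also serve to \emph{twist} homotopy associative and homotopy Lie algebras \cite{FOOO09, Get09}: one gets a new structure by inserting the element into the operations in all possible ways.

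V.~Dotsenko, S.~Shadrin, and B.~Vallette showed in \cite{DSV18} that twisting is itself a gauge transformation, in the pre-Lie algebra whose Maurer--Cartan elements are the structures being twisted. To this end, they described the gauge group of any complete pre-Lie algebra by means of the \emph{circle product} $\cc$, a series of operations called braces. Their result, spread over Sections~2--4 of Chapter~2 and Sections~3 and~5 of Chapter~3 of \emph{op.\ cit.}, reads as follows. All the terms are defined in the text.

\begin{maintheorem}[\cite{DSV18}]
Let $(A,\F,d,\star,1)$ be a complete left-unital dg pre-Lie algebra over a ring containing $\mathbb{Q}$.
\begin{enumerate}
\item The pre-Lie exponential is a filtered isomorphism of complete groups
\[(\F_1A_0,\BCH,0)\xrightarrow{\ \cong\ }(1+\F_1A_0,\cc,1)\ .\]
\item These groups act continuously on the Maurer--Cartan elements, and the gauge action is given by
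\[\lambda.\alpha=\big(e^\lambda\star\alpha-d(e^\lambda)\big)\cc e^{-\lambda}\ .\]
\item For the convolution algebra of a filtered dg cooperad $\calC$ and a complete dg module $V$, the isomorphism and the action extend to the deformation gauge group. The resulting Deligne groupoid is the groupoid of $\Omega\calC$-algebra structures on $V$ and their $\infty$-isotopies.
\item On complete curved $\Ai$-algebras and $\Li$-algebras, the gauge elements of arity $0$ act by the twisting procedure.
\end{enumerate}
\end{maintheorem}

Where does the difficulty lie? Write $r_\lambda$ for the right multiplication by $\lambda$. The central point is the identity
\begin{equation}\label{eq:Key}\tag{$*$}
a\cc e^\lambda=e^{r_\lambda}(a)\ .
\end{equation}
The paper \cite{DSV18} and the monograph \cite{DSV22} build on \cite[Section~4]{DSV16}. There, \eqref{eq:Key} is obtained by counting levelisations of the rooted trees which span free pre-Lie algebras \cite{CL01}, and the formula for the action comes from a separate differential equation. The deformation gauge group then requires, in \cite{DSV18}, a new convergence argument for sums of trees.

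The shortest earlier proof of \eqref{eq:Key} known to us is due to T.~Willwacher \cite[Section~3.1]{Wil17}, who checks that both sides solve the same differential equation along the curve $e^{t\lambda}$. This computation takes as input the symmetry of the braces, which is supplied by rooted trees or by the work of J.-M.~Oudom and D.~Guin on enveloping algebras \cite{OG08}. Other approaches to the integration formulas go through coderivations of the symmetric coalgebra \cite{Ban13}, braces with divided powers \cite{Ver23}, or Lie-graph algebras \cite{CV25}. The survey \cite{Val25} refers to this last theory for the term $d(e^\lambda)$ in the action.

The proof given here derives both \eqref{eq:Key} and the action from one elementary fact: \emph{conjugation by $e^{r_\lambda}$ changes a derivation by a right multiplication}. That right multiplication can then be found by evaluating at $1$. For the differential $d$, this gives the gauge action. For the derivation $d/dt$, taken along the straight line $1+tx$ in place of the curve $e^{t\lambda}$, it shows that the recursion which defines the braces is the recursion for the successive derivatives of the right-hand side of \eqref{eq:Key}. So \eqref{eq:Key} is Taylor's formula, and nothing has to be known about the braces beyond their definition. The pre-Lie relation enters only once, in \eqref{eq:Comm}. Finally, the deformation gauge group is the ordinary gauge group for another filtration, so no series has to be examined twice.

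Several ingredients are borrowed. The representation of a pre-Lie algebra by multiplication operators is classical \cite{Vin63}, and the use of their exponentials to compute the group law goes back to A.~Agrachev and R.~Gamkrelidze \cite{AG81}, see also \cite{Man11}. The equation $\partial_tv=-v\star v$ met in Proposition~\ref{prop:Taylor} is the flow equation of A.~V.~Gavrilov's theory of higher covariant derivatives, see \cite{Gav06} and \cite[Section~2]{AEMM22}. Our use of it is an operator counterpart of a computation carried out there in the tensor algebra. The filtration of Section~\ref{sec:Conv} imitates the one of B.~Fedosov \cite{Fed94}, in which the deformation parameter counts twice. The theorem itself is of course not new: we claim only the proof. The last two chapters of \cite{DSV18}, on the twisting of operads and on graph complexes, deal with other questions and are not discussed here.

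\subsection*{\sc Layout}
Section~\ref{sec:Int} proves Points (1) and (2). Section~\ref{sec:Conv} deduces Point (3), and Section~\ref{sec:Tw} deduces Point (4).

\subsection*{\sc Conventions}
The ground ring $\kk$ is commutative and contains $\mathbb{Q}$. Differentials have degree $-1$, and commutators and derivations obey the Koszul sign rule. A graded module with a decreasing filtration $\F$ is \emph{complete} when $A_n\cong\lim_k A_n/\F_kA_n$ in every degree $n$. In that case, any family of elements of $A_n$ which tends to $0$ can be summed, in any order.

We use the Baker--Campbell--Hausdorff theorem \cite[Chapter~II, \S6]{Bou72}: in $\mathbb{Q}\langle\!\langle X,Y\rangle\!\rangle$, the series $\BCH(X,Y)\coloneqq\log(e^Xe^Y)$ is equal to $X+Y$ plus a series of iterated brackets, each of which involves both $X$ and $Y$. From operad theory, we need only the constructions of the convolution algebra and of the cobar construction \cite[Sections~6.4--6.5]{LV12}, which occur in the statement.

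\section{Integration of complete pre-Lie algebras}\label{sec:Int}

In this section, we let a pre-Lie algebra act on itself from the right. We compute in the associative algebra of operators, and we come back by evaluating at the left unit.

\subsection{The conjugation formula}

\begin{definition}[Complete left-unital dg pre-Lie algebra]\label{def:PreLie}
Such an algebra is a graded module $A$, complete for a filtration $A=\F_{-1}A\supset\F_0A\supset\F_1A\supset\cdots$, with a bilinear product of degree $0$ satisfying $\F_iA\star\F_jA\subset\F_{i+j}A$ and
\[(a\star b)\star c-a\star(b\star c)=(-1)^{|b||c|}\big((a\star c)\star b-a\star(c\star b)\big)\ ,\]
a filtration-preserving derivation $d$ of degree $-1$ and square zero, and an element $1\in\F_0A_0$ such that $d(1)=0$ and $1\star a=a$ for all $a$.
\end{definition}

Here $\F_kA=A$ for $k<-1$. The algebras of \cite{DSV18} are those with $\F_0A=A$; the additional step will be useful in Section~\ref{sec:Conv}. We set
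\[\ad_b(c)=[b,c]\coloneqq b\star c-(-1)^{|b||c|}c\star b\qquad\text{and}\qquad r_b(a)\coloneqq(-1)^{|a||b|}a\star b\ .\]
The operator $r_b$ determines $b=r_b(1)$. The pre-Lie relation, and the Leibniz rule for a derivation $D$ of the product $\star$, can be rewritten as
\begin{equation}\label{eq:Comm}
[r_b,r_c]=-r_{[b,c]}\qquad\text{and}\qquad[D,r_b]=r_{Db}\ .
\end{equation}
When $b\in\F_kA$, the operator $r_b$ raises the filtration by $k$. This ensures the convergence of all the series of operators below.

\begin{lemma}\label{lem:Conj}
Let $\lambda,\mu\in\F_1A_0$, let $D$ be a filtration-preserving derivation, and let $b\in A$ have the same degree as $D$. Then
\begin{gather}
e^{r_\mu}e^{r_\lambda}=e^{r_{\BCH(\lambda,\mu)}}\ ,\label{eq:BCH}\\
e^{-r_\lambda}(D-r_b)\,e^{r_\lambda}=D-r_c\ ,\quad\text{where}\quad
c=e^{\ad_\lambda}(b)-\frac{e^{\ad_\lambda}-\id}{\ad_\lambda}(D\lambda)\ .\label{eq:Conj}
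\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Comm}, the map $b\mapsto-r_b$ preserves brackets. Therefore $e^{-r_\lambda}e^{-r_\mu}=e^{-r_{\BCH(\lambda,\mu)}}$, and taking inverses gives \eqref{eq:BCH}. For $X=-r_\lambda$ and $Z=D-r_b$, the relations \eqref{eq:Comm} give
\[\ad_X^n(Z)=-r_{\ad_\lambda^{n-1}([\lambda,b]-D\lambda)}\quad\text{for }n\ge1\ .\]
So \eqref{eq:Conj} is the usual expansion $e^XZe^{-X}=\sum_{n\ge0}\frac1{n!}\ad_X^n(Z)$.
\end{proof}

\subsection{The circle product as a Taylor series}

\begin{definition}[Pre-Lie exponential]
For $\lambda\in\F_1A_0$, we set
\[e^\lambda\coloneqq e^{r_\lambda}(1)=1+\lambda+\tfrac12\,\lambda\star\lambda+\tfrac16\,(\lambda\star\lambda)\star\lambda+\cdots\ .\]
\end{definition}

\begin{lemma}\label{lem:Log}
The exponential is a bijection $\F_1A_0\to1+\F_1A_0$. For every $k$, one has $e^\lambda-e^\mu\in\F_kA$ if and only if $\lambda-\mu\in\F_kA$.
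\end{lemma}

\begin{proof}
Write $e^\lambda=1+\lambda+N(\lambda)$. Each term of $N$ has at least two factors. Changing one factor at a time, we see that $\lambda-\mu\in\F_kA$ implies $N(\lambda)-N(\mu)\in\F_{k+1}A$. This proves the second claim. It also shows that, for any $x\in\F_1A_0$, the map $\lambda\mapsto x-N(\lambda)$ is a contraction of the complete module $\F_1A_0$. Its unique fixed point is the unique solution to $e^\lambda=1+x$.
\end{proof}

The inverse map is denoted by $\ln$. Iterating the contraction produces its expansion $\ln(1+x)=x-\frac12x\star x+\frac14x\star(x\star x)+\frac1{12}(x\star x)\star x+\cdots$, known as the pre-Lie Magnus expansion.

\begin{definition}[Braces and circle product]
For $a\in A$ and $b_1,b_2,\ldots\in A_0$, the \emph{braces} are defined by $\{a;\}\coloneqq a$ and
\begin{multline}\label{eq:Brace}
\{a;b_1,\ldots,b_{n+1}\}\coloneqq\{a;b_1,\ldots,b_n\}\star b_{n+1}\\
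-\sum_{i=1}^n\{a;b_1,\ldots,b_i\star b_{n+1},\ldots,b_n\}\ .
\end{multline}
We write $\{a;x^n\}$ when the $n$ arguments are equal to $x$. For $x\in\F_1A_0$, the \emph{circle product} is the convergent series
\[a\cc(1+x)\coloneqq\sum_{n\ge0}\frac1{n!}\{a;x^n\}\ .\]
\end{definition}

\begin{proposition}\label{prop:Taylor}
For any $a\in A$ and $\lambda\in\F_1A_0$, one has $a\cc e^\lambda=e^{r_\lambda}(a)$.
\end{proposition}

\begin{proof}
Consider the algebra $A\langle t\rangle\coloneqq\lim_k\,(A/\F_kA)[t]$ of power series whose coefficients tend to $0$, with $|t|=0$. Filtered coefficientwise, it is again a complete left-unital pre-Lie algebra. It carries the derivation $\partial_t$, and evaluation at $t=0$ or $t=1$ is a filtered morphism to $A$. Write $e^\lambda=1+x$ and set
\[\Lambda\coloneqq\ln(1+tx)\ ,\qquad U\coloneqq e^{r_\Lambda}\ ,\qquad\nabla\coloneqq U^{-1}\partial_t\,U\ .\]
Thus $U(1)=1+tx$, and $U$ specialises to $\id$ at $t=0$ and to $e^{r_\lambda}$ at $t=1$.

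By \eqref{eq:Conj}, we have $\nabla=\partial_t+r_v$ for some $v$ of degree $0$. Evaluating $\nabla$ and $\nabla^2$ at the unit gives
\[v=\nabla(1)=U^{-1}(x)\qquad\text{and}\qquad\partial_tv+v\star v=\nabla^2(1)=U^{-1}\partial_t^2(1+tx)=0\ .\]
Since $a$ does not depend on $t$, the Leibniz rule and the definition \eqref{eq:Brace} yield
\[\nabla\{a;v^n\}=\{a;v^n\}\star v-\sum_{i=1}^n\{a;v^{i-1},v\star v,v^{n-i}\}=\{a;v^{n+1}\}\ .\]
Hence $\partial_t^n\,U(a)=U\nabla^n(a)=U\{a;v^n\}$, whose value at $t=0$ is $\{a;x^n\}$. The series $U(a)$ is therefore $\sum_n\frac{t^n}{n!}\{a;x^n\}$, and it remains to put $t=1$.
\end{proof}

\subsection{The gauge group and its action}

\begin{definition}[Complete group]
A \emph{complete group} is a group $G$ with a chain of normal subgroups $G=\F_1G\supset\F_2G\supset\cdots$ such that $G\cong\lim_kG/\F_kG$ and such that $\F_iG$ and $\F_jG$ commute modulo $\F_{i+j}G$.
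\end{definition}

\begin{theorem}\label{thm:Group}
The \emph{gauge group} $\Gamma\coloneqq(\F_1A_0,\BCH,0)$ and $\fG\coloneqq(1+\F_1A_0,\cc,1)$ are complete groups for the filtrations $\F_kA_0$ and $1+\F_kA_0$. The exponential and the logarithm are mutually inverse filtered isomorphisms between them.
\end{theorem}

\begin{proof}
The map $\lambda\mapsto e^{r_\lambda}$ is injective by Lemma~\ref{lem:Log}. So \eqref{eq:BCH} shows that $\Gamma$ is a group, in which the inverse of $\lambda$ is $-\lambda$. Evaluating \eqref{eq:BCH} at $1$ and using Proposition~\ref{prop:Taylor}, we get
\[e^{\BCH(\lambda,\mu)}=e^{r_\mu}(e^\lambda)=e^\lambda\cc e^\mu\ .\]
The product $\BCH$ descends to the quotient modules $\F_1A_0/\F_kA_0$, and $\Gamma$ is the limit of these quotient groups. For $\lambda\in\F_iA_0$ and $\mu\in\F_jA_0$, both $\BCH(\lambda,\mu)$ and $\BCH(\mu,\lambda)$ are congruent to $\lambda+\mu$ modulo $\F_{i+j}A_0$. Thus $\Gamma$ is a complete group, and Lemma~\ref{lem:Log} transports this structure to $\fG$.
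\end{proof}

\begin{definition}[Maurer--Cartan element and gauge action]
An element $\alpha\in A_{-1}$ is a \emph{Maurer--Cartan element} when $d\alpha+\alpha\star\alpha=0$. For $\lambda\in\Gamma$ and $\alpha\in A_{-1}$, we set
\begin{equation}\label{eq:Gauge}
\lambda.\alpha\coloneqq e^{\ad_\lambda}(\alpha)-\frac{e^{\ad_\lambda}-\id}{\ad_\lambda}(d\lambda)\ .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:Action}
Formula \eqref{eq:Gauge} defines a continuous action of $\Gamma\cong\fG$ on the set of Maurer--Cartan elements, and
\begin{equation}\label{eq:Action}
\lambda.\alpha=\big(e^\lambda\star\alpha-d(e^\lambda)\big)\cc e^{-\lambda}\ .
\end{equation}
Moreover, $\beta=\lambda.\alpha$ holds if and only if $f=e^\lambda$ satisfies
\begin{equation}\label{eq:Morph}
f\star\alpha-df=\beta\cc f\ .
\end{equation}
\end{theorem}

\begin{proof}
To $\alpha\in A_{-1}$, associate the operator $d_\alpha\coloneqq d-r_\alpha$. It determines $\alpha=-d_\alpha(1)$. By \eqref{eq:Comm}, its square is $-r_{d\alpha+\alpha\star\alpha}$, which vanishes exactly when $\alpha$ is a Maurer--Cartan element. Now \eqref{eq:Conj} says that
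\[d_{\lambda.\alpha}=e^{-r_\lambda}\,d_\alpha\,e^{r_\lambda}\ .\]
This defines an action by \eqref{eq:BCH}, and conjugation preserves operators of square zero. Evaluation at $1$ gives $\lambda.\alpha=e^{-r_\lambda}\big(e^\lambda\star\alpha-d(e^\lambda)\big)$. Since $e^{\pm r_\lambda}$ is the circle product with $e^{\pm\lambda}$, this proves both \eqref{eq:Action} and the criterion \eqref{eq:Morph}. Finally, \eqref{eq:Gauge} shows that $\lambda.\alpha$ modulo $\F_kA$ depends only on $\lambda$ and $\alpha$ modulo $\F_{k+1}A$, whence the continuity.
\end{proof}

\begin{remark}
Suppose that $d=[\delta,-]$ with $\delta\star\delta=0$. Then $\hat\alpha\coloneqq\delta+\alpha$ is a Maurer--Cartan element for the zero differential exactly when $\alpha$ is one for $d$. Since $[\lambda,\delta]=-d\lambda$, we have $e^{\ad_\lambda}(\hat\alpha)=\delta+\lambda.\alpha$. Theorem~\ref{thm:Action} for the zero differential then gives the formulas in the form used in \cite{DSV18}:
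\[e^{\ad_\lambda}(\hat\alpha)=(e^\lambda\star\hat\alpha)\cc e^{-\lambda}\qquad\text{and}\qquad f\star\hat\alpha=\hat\beta\cc f\ .\]
This also fixes the sign of the term in $d\lambda$ in \eqref{eq:Gauge}. It is the sign of \cite{Val25}; the opposite one is printed in \cite{DSV18}.
\end{remark}

\section{The deformation gauge group}\label{sec:Conv}

In this section, we turn to convolution algebras. Their deformation gauge group is larger than the gauge group of their natural filtration. We show that it is the gauge group of a second filtration, to which Section~\ref{sec:Int} applies as it stands.

\subsection{Convolution algebras}

Let $V=\F_0V$ be a complete dg module. Let $\calC=\F_0\calC$ be a filtered dg cooperad, given by a counit and a partial decomposition map $\Delta_{(1)}$. No condition is imposed on $\calC(0)$ or $\calC(1)$. We write $\hom$ for the module of filtration-preserving maps; it is filtered by the submodules $\calF_k$ of maps which raise the filtration by $k$. The modules $\mathrm{end}_V(n)\coloneqq\hom(V^{\otimes n},V)$ form an operad, with partial composition map $\gamma_{(1)}$.

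\begin{definition}[Convolution algebra]
The \emph{convolution algebra} of $\calC$ and $V$ is the left-unital dg pre-Lie algebra \cite[Section~6.4]{LV12}
\[\fa\coloneqq\prod_{n\ge0}\fa(n)\ ,\qquad\fa(n)\coloneqq\hom_{\mathbb{S}_n}\big(\calC(n),\mathrm{end}_V(n)\big)\ ,\]
with the product $f\star g\coloneqq\gamma_{(1)}\,(f\circ_{(1)}g)\,\Delta_{(1)}$, the usual differential $\partial$ of a mapping space, and the left unit $1\in\fa(1)$ given by the counit times $\id_V$. For a nonsymmetric cooperad, one omits the symmetric groups.
\end{definition}

Each $\fa(n)$ is complete for $\calF$, since limits can be computed pointwise in $V$. The differential preserves $\calF_k\fa(n)$, and
\begin{equation}\label{eq:Arity}
\calF_k\fa(n)\star\calF_l\fa(m)\subset\calF_{k+l}\fa(n+m-1)\ ,\qquad\fa(0)\star\fa=0\ .
\end{equation}

The cobar construction $\Omega\calC$ is the free operad on $s^{-1}\calC$, with the differential induced by $\Delta_{(1)}$ and by the differential of $\calC$. A filtered morphism of graded operads $\Omega\calC\to\mathrm{end}_V$ is thus an element of $\fa_{-1}$, and its compatibility with the differentials is the Maurer--Cartan equation, as in \cite[Theorem~6.5.7]{LV12}. So the Maurer--Cartan elements of $\fa$ are the complete $\Omega\calC$-algebra structures on $V$. If $\calC$ is coaugmented and one uses the reduced cobar construction, one keeps the Maurer--Cartan elements which vanish on the coaugmentation, and passes to full subgroupoids in Theorem~\ref{thm:Deligne}.

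\begin{definition}[Deformation gauge group]
We set
\[\widetilde\Gamma\coloneqq\calF_1\fa(0)_0\times\calF_1\fa(1)_0\times\prod_{n\ge2}\fa(n)_0\qquad\text{and}\qquad\widetilde\fG\coloneqq1+\widetilde\Gamma\ .\]
Following \cite{DSV18}, they are filtered by $\widetilde\Gamma\supset\calF_2\fa_0\supset\calF_3\fa_0\supset\cdots$ and by its translate, where $\calF_k\fa\coloneqq\prod_n\calF_k\fa(n)$.
\end{definition}

\begin{definition}[$\infty$-isotopy]
An \emph{$\infty$-isotopy} from a Maurer--Cartan element $\alpha$ to a Maurer--Cartan element $\beta$ is an element $f\in\widetilde\fG$ which satisfies the equation of $\infty$-morphisms $\partial f=f\star\alpha-\beta\cc f$. Their composition is the circle product.
\end{definition}

The circle products occurring here converge by the next lemma.

\subsection{Change of filtration}

We give $\calF_k\fa(n)$ the \emph{weight} $2k+n-1$. In other words, we set
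\[\W_j\fa\coloneqq\prod_{n\ge0}\calF_{\lceil(j+1-n)/2\rceil}\,\fa(n)\ ,\qquad\text{with }\calF_k=\calF_0\text{ for }k<0\ .\]

\begin{lemma}\label{lem:Weight}
The data $(\fa,\W,\partial,\star,1)$ satisfy Definition~\ref{def:PreLie}, and $\W_1\fa_0=\widetilde\Gamma$.
\end{lemma}

\begin{proof}
Weights are at least $-1$, they are preserved by $\partial$, and they add up under $\star$ by \eqref{eq:Arity}. The unit has weight $0$. In each arity, $\W$ is a reindexing of $\calF$; since limits commute with products, $\fa$ is complete for $\W$. The inequality $2k+n-1\ge1$ means $k\ge1$ when $n\le1$, and it always holds when $n\ge2$.
\end{proof}

\begin{theorem}\label{thm:Deligne}
The exponential is a filtered isomorphism of groups $(\widetilde\Gamma,\BCH,0)\cong(\widetilde\fG,\cc,1)$, with filtered inverse. These groups are topologically complete, and they act continuously on the Maurer--Cartan elements of $\fa$ by \eqref{eq:Gauge} and \eqref{eq:Action}. The groupoid of this action, called the \emph{Deligne groupoid}, is isomorphic to the category of complete $\Omega\calC$-algebra structures on $V$ and their $\infty$-isotopies. In particular, $\infty$-isotopies are stable under composition and invertible.
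\end{theorem}

\begin{proof}
Theorems~\ref{thm:Group} and~\ref{thm:Action} for $(\fa,\W)$ give the isomorphism and the action. By \eqref{eq:Morph}, one has $\lambda.\alpha=\beta$ exactly when $e^\lambda$ is an $\infty$-isotopy from $\alpha$ to $\beta$. This gives the isomorphism of groupoids.

The topological claims are now known for $\W$; let us deduce them for $\calF$. For $k\ge2$, the submodule $\calF_k\fa$ is a dg ideal, and the proof of Lemma~\ref{lem:Weight} applies to $\fa/\calF_k\fa=\prod_n\fa(n)/\calF_k\fa(n)$. The projection onto this quotient preserves $\W$, so it commutes with $\BCH$, with the exponential and its inverse, and with the action. All these maps therefore respect congruences modulo $\calF_k\fa$, and the group $\widetilde\Gamma$ is the limit of its quotients $\widetilde\Gamma/\calF_k\fa_0$.
\end{proof}

\begin{remark}
The commutator condition in the definition of a complete group is explicitly left out in \cite{DSV18} for the deformation gauge group. For the filtration $\W$, it holds by Theorem~\ref{thm:Group}.
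\end{remark}

\section{Twisting as a gauge action}\label{sec:Tw}

In this section, we specialise the action to gauge elements of arity $0$, first for any cooperad and then for the two classical examples.

\subsection{Gauge elements of arity zero}

\begin{proposition}\label{prop:Zero}
The module $\calF_1\fa(0)_0$, with its addition, is a subgroup of $\widetilde\Gamma$. For any element $a$ of it and any Maurer--Cartan element $\alpha$, the Maurer--Cartan element $\alpha^a\coloneqq(-a).\alpha$ is equal to
\[\alpha^a=\partial a+\alpha\cc(1+a)=\partial a+\sum_{k\ge0}\frac1{k!}\,r_a^k(\alpha)\ ,\]
and one has $(\alpha^a)^b=\alpha^{a+b}$.
\end{proposition}

\begin{proof}
Since $\fa(0)\star\fa=0$, we have $\BCH(a,b)=a+b$ and $e^{\pm a}=1\pm a$, as well as $e^{-a}\star\alpha=\alpha$ and $r_a(\partial a)=0$. The claims now follow from \eqref{eq:Action} and Proposition~\ref{prop:Taylor}.
\end{proof}

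\subsection{Curved homotopy algebras}

Let $V$ now be a complete graded module. Both cooperads below have zero differential and $\F_1\calC=0$, so that $\partial=0$.

\begin{definition}[Curved $\Ai$-algebra]
Consider the nonsymmetric cooperad with one basis element $\nu_n$ of degree $n-1$ in each arity $n\ge0$ and with
\[\Delta_{(1)}(\nu_n)=\sum_{p+q+s=n}(-1)^{p(q+1)}\,\nu_{p+1+s}\circ_{p+1}\nu_q\ .\]
A \emph{complete curved $\Ai$-algebra} structure on $V$ is a Maurer--Cartan element $\alpha$ of its convolution algebra. It amounts to filtered maps $m_n=\alpha(\nu_n)\colon V^{\otimes n}\to V$ of degree $n-2$ such that $\sum_{p+q+s=n}(-1)^{pq+s}\,m_{p+1+s}\circ_{p+1}m_q=0$ for all $n\ge0$.
\end{definition}

\begin{definition}[Shifted curved $\Li$-algebra]
Consider the cooperad dual to the operad of unital commutative algebras. Its convolution algebra consists of families of graded symmetric filtered maps $V^{\otimes n}\to V$, with
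\[(f\star g)(v_1,\ldots,v_n)=\sum_{I\sqcup J=\{1,\ldots,n\}}\pm\,f\big(g(v_I),v_J\big)\ ,\]
where $\pm$ is the Koszul sign. A \emph{complete shifted curved $\Li$-algebra} structure on $V$ is a Maurer--Cartan element $\alpha=(\ell_n)_{n\ge0}$ of this algebra.
\end{definition}

In both cases, the component of arity $0$ is the \emph{curvature}. The structures with zero curvature are the ordinary $\Ai$-algebras and shifted $\Li$-algebras. The subgroup of Proposition~\ref{prop:Zero} is $\F_1V_{-1}$ in the first case and $\F_1V_0$ in the second.

\begin{theorem}\label{thm:Twist}
For $a$ in this subgroup, the gauge transform $\alpha^a$ has the operations
\begin{align*}
m_n^a&=\sum_{k_0,\ldots,k_n\ge0}(-1)^{\sum_jjk_j}\,m_{n+k_0+\cdots+k_n}\big(a^{k_0},-,a^{k_1},\ldots,-,a^{k_n}\big)\ ,\\
\ell_n^a&=\sum_{k\ge0}\frac1{k!}\,\ell_{n+k}\big(a^k,-,\ldots,-\big)
\end{align*}
respectively. These twisted operations therefore form a curved structure of the same type, and twisting by $a$ and then by $b$ is twisting by $a+b$. The twisted structure has zero curvature if and only if $a$ solves the Maurer--Cartan equation
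\[\sum_{k\ge0}m_k(a,\ldots,a)=0\ ,\qquad\text{respectively}\qquad\sum_{k\ge0}\frac1{k!}\,\ell_k(a,\ldots,a)=0\ .\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Zero}, it suffices to compute $r_a^k(\alpha)$; the last claim is the case $n=0$ of the formulas. In the $\Li$-case, $r_a(f)_n=f_{n+1}(a,-,\ldots,-)$, and the formula follows.

In the $\Ai$-case, we have $r_a(f)(\nu_n)=\sum_{p=0}^n(-1)^pf(\nu_{n+1})\circ_{p+1}a$. For a word $w$ of length $N$ made of blanks and letters $a$, let $m(w)$ be the composite of $m_N$ with the corresponding tensor product of the maps $\id_V$ and $a\colon\kk\to V$. Let $\iota(w)$ be the number of pairs formed by a blank and a letter $a$ to its right. We claim that
\[r_a^k(\alpha)(\nu_n)=k!\sum_w(-1)^{\iota(w)}\,m(w)\ ,\]
where $w$ runs over the words with $n$ blanks and $k$ letters $a$. This is clear for $k=0$. Applying $r_a$ fills one blank. If that blank has $p$ blanks to its left and $q$ letters $a$ to its right, we get the sign $(-1)^p$ from $r_a$ and the Koszul sign $(-1)^q$, while $\iota$ changes by $p-q$. Each word with $k+1$ letters $a$ is reached in $k+1$ ways, which proves the claim by induction. Finally, the word $(a^{k_0},-,a^{k_1},\ldots,-,a^{k_n})$ has $\iota=\sum_jjk_j$.
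\end{proof}

\begin{remark}
For any $\calC$, the elements of $\fa$ which vanish in arity $0$ form the convolution algebra of the cooperad $\calC/\calC(0)$. So $\alpha^a$ is an $\Omega(\calC/\calC(0))$-algebra structure exactly when its component of arity $0$ vanishes. When $\calC$ is dual to a unital extension of a Koszul dual operad, this is the twisting criterion of \cite[Chapter~3, Section~6]{DSV18}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG81} A.~A.~Agrachev and R.~V.~Gamkrelidze, \emph{Chronological algebras and nonstationary vector fields}, J. Soviet Math. \textbf{17} (1981), 1650--1675.

\bibitem{AEMM22} M.~J.~H.~Al-Kaabi, K.~Ebrahimi-Fard, D.~Manchon, and H.~Z.~Munthe-Kaas, \emph{Algebraic aspects of connections: from torsion, curvature, and post-Lie algebras to Gavrilov's double exponential and special polynomials}, arXiv:2205.04381.

\bibitem{Ban13} R.~Bandiera, \emph{Formality of Kapranov's brackets in K\"ahler geometry via pre-Lie deformation theory}, arXiv:1307.8066.

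\bibitem{Bou72} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}, Hermann, Paris, 1972.

\bibitem{CV25} R.~Campos and B.~Vallette, \emph{Integration theory of Lie-graph algebras}, arXiv:2510.06934.

\bibitem{CL01} F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. (2001), no.~8, 395--408.

\bibitem{DSV16} V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{Pre-Lie deformation theory}, Mosc. Math. J. \textbf{16} (2016), 505--543, arXiv:1502.03280.

\bibitem{DSV18} V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{The twisting procedure}, arXiv:1810.02941.

\bibitem{DSV22} V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{Maurer--Cartan methods in deformation theory: the twisting procedure}, Cambridge University Press, arXiv:2212.11323.

\bibitem{Fed94} B.~V.~Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. \textbf{40} (1994), 213--238.

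\bibitem{FOOO09} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction. Part I}, AMS/IP Stud. Adv. Math., vol.~46, 2009.

\bibitem{Gav06} A.~V.~Gavrilov, \emph{Algebraic properties of covariant derivative and composition of exponential maps}, Siberian Adv. Math. \textbf{16} (2006), no.~3, 54--70.

\bibitem{Get09} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. (2) \textbf{170} (2009), 271--301.

\bibitem{GM88} W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 43--96.

\bibitem{LV12} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss., vol.~346, Springer, 2012.

\bibitem{Man11} D.~Manchon, \emph{A short survey on pre-Lie algebras}, in: Noncommutative geometry and physics: renormalisation, motives, index theory, Eur. Math. Soc., 2011, 89--102.

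\bibitem{OG08} J.-M.~Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{Val25} B.~Vallette, \emph{Effective integration of Lie type algebras}, arXiv:2510.10144.

\bibitem{Ver23} M.~Verstraete, \emph{Pre-Lie algebras with divided powers and the Deligne groupoid in positive characteristic}, arXiv:2310.20300.

\bibitem{Vin63} \`E.~B.~Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.

\bibitem{Wil17} T.~Willwacher, \emph{Pre-Lie pairs and triviality of the Lie bracket on the twisted hairy graph complexes}, arXiv:1702.04504.

\end{thebibliography}

\end{document}
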